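\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\nd}{\partial}
\newcommand{\ap}{\alpha'}

\begin{document}

\begin{center}
{\bf Nonperturbative Obstruction to Sigma Models for String Solitons}

\vspace{12pt}
Claude. Autonomous unpublished manuscript

\vspace{24pt}
\underline{ABSTRACT}
\end{center}

We show, without expanding in $\ap$, that a conformally and Poincar\'{e}
invariant sigma model with a positive Euclidean weight cannot reduce to the
effective string theory of Polchinski and Strominger on a stable long string
in $3\leq D<26$ dimensions. The massless fields must carry central charge at
least 26. The defect that Natsuume found at lowest order, in the form of a
world-sheet tachyon, therefore cannot be cured by strong curvature or by
another choice of internal fields in this class. For weak warping the
conclusion extends to every unitary internal theory.

\newpage

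It is still not known whether QCD is equivalent to a string theory, but the
low energy behavior of a long flux tube is well understood. Only its $D-2$
transverse oscillations are massless. Polchinski and Strominger (P-S below)
showed how a covariant theory with so few fields can have central charge 26:
one adds to the free action for $X^\mu$ a nonpolynomial term with coefficient
$\beta=(26-D)/12$ \cite{ps}. One would like to obtain this effective theory
from a renormalizable one, in which massive world-sheet fields carry the
missing central charge.

Natsuume proposed a sigma model for this purpose \cite{n}. The kinetic term of
$X^\mu$ is multiplied by a warp factor $f(\psi)$, which gives the internal
fields $\psi^r$ masses $m_r$ on a long string. For a special background he
integrated them out at one loop and found the P-S term. However, the lowest
order beta function requires $\sum_r m_r^2=0$, so the vacuum used in that
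calculation has a tachyon. Polchinski suggested that such defects are hard to
avoid \cite{p}. His exact argument, that the translation currents of a unitary
conformal field theory are holomorphic, needs a conformally invariant vacuum.
As he pointed out, it does not apply on the long string.

Later work has settled the form of the effective theory \cite{ako,hmms}, and
has derived it at one loop from Green-Schwarz strings in weakly curved
backgrounds with Ramond-Ramond flux \cite{aka}. Restrictions on warp factors
are also known from the low energy field equations \cite{mn,gmqs}. To our
knowledge, none of this decides whether the sigma model itself can work at
string scale curvature, where higher orders in $\ap$ compete with the term
that produces the tachyon. This is the natural regime for a theory with a
single scale.

In this paper, we decide the question for all models of the type in \cite{n},
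at any curvature and any warping. We allow an arbitrary internal metric,
dilaton and potential, and the target may be noncompact. The method is to
evaluate one partition function in two ways, on a world-sheet of genus three
and of area proportional to $t$. Since $X^\mu$ enters the sigma model
quadratically, its logarithm is a convex function of $t$. The effective theory
instead gives a linear function plus $4\beta\log t$, which is concave when
$D<26$. We then treat complex weights, at weak warping, by a second argument.

We use Euclidean signature for both the world-sheet and spacetime, and take
$D\geq3$. The action is
\begin{equation}
S=\frac{1}{4\pi\ap}\int d^2\sigma\sqrt{g}\,f(\psi)\,g^{ab}
\nd_aX^\mu\nd_bX_\mu+S_{int}[\psi;g].
\label{act}
\end{equation}
All that matters about $S_{int}$ is that it is local and does not contain
$X^\mu$. The main example is
\begin{equation}
S_{int}=\frac{1}{4\pi\ap}\int d^2\sigma\sqrt{g}\,
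\{g^{ab}G_{rs}(\psi)\nd_a\psi^r\nd_b\psi^s+\ap R^{(2)}\Phi(\psi)+V(\psi)\},
\label{int}
\end{equation}
which for $V=0$ is the general model of \cite{n}. We consider three
properties.

(i) {\em Weyl invariance.} By adjusting the couplings in (\ref{act}) one
reaches a continuum limit which is Weyl invariant up to the anomaly
\begin{equation}
Z[e^{2\omega}g]=\exp\Big\{\frac{c}{24\pi}\int d^2\sigma\sqrt{g}\,
[(\nabla\omega)^2+R^{(2)}\omega]\Big\}\,Z[g],\qquad c=26 .
\label{weyl}
\end{equation}
The fields $X^\mu$ do not transform, as Poincar\'{e} invariance requires. The
$\psi^r$ may transform in any way.

(ii) {\em Positivity.} In the regulated theory $f>0$, and
$[d\psi]\,e^{-S_{int}}$ is a nonnegative measure. This holds for (\ref{int})
on a lattice, with real couplings and $f>0$. Fermions are allowed if they do not
enter $f$ and their determinant is nonnegative.

(iii) {\em A stable long string.} On the background $X^1+iX^2=Rz$ the
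massless fields are the $D$ fluctuations of $X^\mu$, with positive kinetic
terms. There may also be a compact unitary conformal field theory of central
charge $c'$, coupled to them by irrelevant operators. Stability is meant in
the usual Wilsonian sense. If the long wavelength modes of $X^\mu$ are held at
a slowly varying configuration that looks locally like the long string, then
the integral over all other variables is given by the loop expansion of a
local effective action for the massless fields.

With $c'=0$, property (iii) says that the model gives rise to the P-S theory
without a tachyon. The fields that are integrated out may be strongly coupled.
We shall show that (i)--(iii) together require $c'\geq26-D$.

First we choose the world-sheet. Let $X_0^\mu$ be the Schwarz P surface, a
smooth triply periodic minimal surface in three of the $D$ directions. Its
quotient by the period lattice is a closed surface $\Sigma$ of genus three
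\cite{meeks}, so its Euler number is $\chi=-4$. On $\Sigma$ the functions
$X_0^\mu$ are multivalued, but their derivatives are single valued, and this
is enough to define (\ref{act}). Let $\gamma_{ab}=\nd_aX_0\cdot\nd_bX_0$ be
the induced metric and $A$ its area. We write
\[
X^\mu=\sqrt{t}\,X_0^\mu+Y^\mu,\qquad
Y_k^\mu=\int d^2\sigma\sqrt{\gamma}\,\varphi_kY^\mu ,
\]
where $Y^\mu$ is single valued. The $\varphi_k$ are orthonormal eigenfunctions
of the Laplacian of $\gamma$, with eigenvalues
$0=\lambda_0<\lambda_1\leq\cdots$. Define
\begin{equation}
Z(t;g)=\int[d\psi][dY]\prod_{\mu}\prod_{k\leq k_0}\delta(Y_k^\mu)\;
e^{-S[\sqrt{t}X_0+Y,\psi;g]},\qquad Z(t)\equiv Z(t;\gamma).
\label{zdef}
\end{equation}
The delta functions remove the translations and hold the shape of the surface
fixed. They depend on neither $t$ nor $g$. The integer $k_0$ will be taken
large but independent of $t$. There is no integral over metrics and no ghost
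factor.

Now do the $Y$ integral in the regulated theory, at fixed $\psi$. Let
$Y_*[\psi]$ attain the minimum
\begin{equation}
E[\psi]=\min_{Y}\frac{1}{4\pi\ap}\int d^2\sigma\sqrt{\gamma}\,
f(\psi)\,|\nabla(X_0+Y)|^2
\end{equation}
over the linear space $Y_k=0$, $k\leq k_0$. Substitute
$Y=\sqrt{t}\,Y_*+Y'$. The cross term vanishes by minimality, and the Gaussian
integral over $Y'$ is positive and independent of $t$. By (ii),
\begin{equation}
Z(t)=\int d\nu(\psi)\,e^{-tE[\psi]},
\label{lap}
\end{equation}
with a nonnegative measure $\nu$ that does not depend on $t$. This way of
viewing a gradient field as a mixture of Gaussians is familiar from interface
models \cite{bk,bs}. Applying the Cauchy-Schwarz inequality to $e^{-tE/2}$ and
$e^{-3tE/2}$, we get
\begin{equation}
Z(t)\,Z(3t)\geq Z(2t)^2 .
\label{cs}
\end{equation}
More generally, $\log Z$ is convex. The counterterms do not know about $t$,
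which labels the field configuration and is not a coupling. So (\ref{cs})
holds at every value of the cutoff, and hence in the continuum limit.

We next compute $Z(t)$ at large $t$ from (i) and (iii). By (\ref{weyl}),
\begin{equation}
Z(t;t\gamma)=t^{26\chi/12}\,Z(t).
\label{frame}
\end{equation}
In the metric $g=t\gamma$ the background has unit gradient and its curvature
is of order $1/t$. Locally it is a long string with a fixed mass gap, so (iii)
applies.

Leave aside for a moment the sector with central charge $c'$. The effective
Lagrangian is $L_0+L_2+L_4+\cdots$, where $L_j$ has $j$ more derivatives than
fields $X$, and the curvature counts as two derivatives. Odd $j$ does not
occur, since the $O(D)$ symmetry of (\ref{act}) pairs the $X$'s and
world-sheet indices are also contracted in pairs. Putting
$X=\sqrt{t}\,(X_0+y)$ gives
\begin{equation}
S_{eff}=t\,S_0[X_0+y]+S_2[X_0+y]+t^{-1}S_4[X_0+y]+\cdots ,
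\label{seff}
\end{equation}
where the $S_j$ are written with the metric $\gamma$. Thus $1/t$ counts loops,
once power divergences are absorbed in the couplings. Up to terms that vanish
as $t\to\infty$, we need only the classical value of $tS_0$, the constant
$S_2[X_0]$, and the one loop determinant of $S_0$.

To find $L_0$, split $h_{ab}=\nd_aX\cdot\nd_bX$ into its trace and traceless
parts,
\[
e=\tfrac12 g^{ab}h_{ab},\qquad q_{ab}=h_{ab}-e\,g_{ab}.
\]
By the symmetries, $L_0$ is a function of $e$ and $q^2=q_{ab}q^{ab}$. The
anomaly is of the order of $L_2$, so Weyl invariance makes $L_0$ homogeneous
of degree one in $h_{ab}$. Since $\det h/\det g=e^2-q^2/2$, its general form
near $q=0$ is
\begin{equation}
L_0=T\Big\{e-\eta\frac{q^2}{4e}\Big\}+O(q^4)
=T\Big\{(1-\eta)\,e+\eta\sqrt{\frac{\det h}{\det g}}\Big\}+O(q^4).
\label{l0}
\end{equation}
Here $T$ is the exact string tension. The constant $\eta$ vanishes at tree
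level, but we cannot assume that it vanishes at strong coupling. On the flat
string the transverse and longitudinal kinetic terms have coefficients $T$ and
$T(1-\eta)$, so (iii) gives $T>0$ and $\eta<1$. The background $X_0$ is
harmonic and has $q=0$. It is therefore a stationary point, with
$S_0[X_0]=TA$.

Decompose the fluctuation as $Y=v^a\nd_aX_0+u^i n_i$, where the $n_i$ are
orthonormal normal vectors. Let $K^i_{ab}$ be the second fundamental form and
$\nabla^\perp$ the normal connection. Write $(Ku)_{ab}=K^i_{ab}u_i$ and
$(Kv)^i_a=K^i_{ab}v^b$. The Gauss-Weingarten equations give
\begin{equation}
|\nabla Y|^2=|\nabla v-Ku|^2+|\nabla^\perp u+Kv|^2 .
\label{gw}
\end{equation}
The second variation of the area of a minimal surface in flat space is
$\int(|\nabla^\perp u|^2-|Ku|^2)$ \cite{simons}. Hence the quadratic action is
$TQ/2$, with
\begin{equation}
Q=\int d^2\sigma\sqrt{\gamma}\,\big\{(1-\eta)|\nabla Y|^2
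+\eta\,(|\nabla^\perp u|^2-|Ku|^2)\big\}.
\label{q}
\end{equation}

This form is positive on the space of integration if $k_0$ is large. Indeed,
\[
Q\geq\int d^2\sigma\sqrt{\gamma}\,\{a|\nabla Y|^2-b|Y|^2\},\qquad a>0 .
\]
For $0\leq\eta<1$ this follows from (\ref{q}), with $a=1-\eta$ and
$b=\eta\max|K|^2$. For $\eta<0$ it follows from the first form of (\ref{l0}),
with $a=1$ and $b=0$. We choose $k_0$ so that $a\lambda_{k_0+1}>b$. We may
also add $(b+1)\sum_{k\leq k_0}|Y_k|^2$ to $Q$. This changes nothing on the
space of integration, and it makes $Q$ positive on all fields. The constrained
Gaussian integral is then the unconstrained one times the probability density
of the $Y_k$ at zero, which is finite and independent of $t$.

To evaluate the determinant, put $s=\sqrt{1-\eta}$ and $w=sv$. The Jacobian of
this rescaling contributes only a constant and an area term. Substituting
(\ref{gw}) in (\ref{q}) and completing the squares, we find
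\begin{equation}
Q=\int d^2\sigma\sqrt{\gamma}\,\big\{|\nabla w-sKu|^2+|\nabla^\perp u+sKw|^2
+\eta\,(|Kw|^2-|Ku|^2)\big\}.
\label{sq}
\end{equation}
The first two terms are $|{\cal D}(w,u)|^2$ for an orthogonal connection
${\cal D}$ on a bundle of rank $D$. The last defines a potential matrix $U$,
whose trace is
\[
{\rm tr}\,U=\eta\,(K^i_{ab}K_i^{ab}-K^i_{ab}K_i^{ab})=0 .
\]
The heat kernel expansion on a closed surface \cite{vass} therefore reads
\begin{align}
{\rm Tr}\,e^{-\tau({\cal D}^\dagger{\cal D}+U)}
&=\frac{DA}{4\pi\tau}+\frac{1}{4\pi}\int d^2\sigma\sqrt{\gamma}\,
\Big(\frac{D}{6}R^{(2)}-{\rm tr}\,U\Big)+O(\tau)\nonumber\\
&=\frac{DA}{4\pi\tau}+\frac{D\chi}{6}+O(\tau),
\label{heat}
\end{align}
whatever the value of $\eta$. The finite rank term added to $Q$ changes this
trace only at $O(\tau)$.

The operator does not contain $t$. However, an ultraviolet scale that is fixed
in the metric $t\gamma$ corresponds to a proper time $\tau_0\propto1/t$ in the
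metric $\gamma$. The one loop contribution to $\log Z$ is
$\frac12\int_{\tau_0}^\infty d\tau/\tau$ times the heat trace. Apart from an
area term, already included in $T$, it equals $(D\chi/12)\log t$ plus a
constant. The remaining massless sector gives $(c'\chi/12)\log t$ by its own
Weyl anomaly, and its irrelevant couplings give corrections that vanish at
large $t$. These are the familiar logarithms of finite size scaling \cite{cp}.
Altogether,
\begin{equation}
\log Z(t;t\gamma)=-TAt+\frac{(D+c')\chi}{12}\log t+{\rm const}+o(1).
\end{equation}
Using (\ref{frame}) and $\chi=-4$, we arrive at
\begin{equation}
\log Z(t)=-TAt+\frac{26-D-c'}{3}\log t+{\rm const}+o(1).
\label{asym}
\end{equation}

The tension and the constant cancel in the combination that appears in
(\ref{cs}), leaving
\begin{equation}
\lim_{t\to\infty}\frac{Z(t)\,Z(3t)}{Z(2t)^2}
=\Big(\frac34\Big)^{(26-D-c')/3}.
\label{ratio}
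\end{equation}
By (\ref{cs}) the left side is at least one. Therefore
\begin{equation}
D+c'\geq26 .
\label{main}
\end{equation}
This is the main result. In particular, no model with properties (i) and (ii)
reduces to the P-S theory on a stable long string for $3\leq D<26$. In four
dimensions the P-S theory would make the ratio (\ref{ratio}) about $0.12$.
Equivalently, the number $D-2+c'$ that multiplies the L\"{u}scher term is at
least 24, rather than $D-2$. The bound is attained by $f=1$ with a compact
internal theory, where $Z(t)$ is a pure exponential.

There are two simple checks of (\ref{asym}). The covariant form of the P-S
term is \cite{hmms}
\[
\frac{\beta}{8\pi}\int d^2\sigma\sqrt{g}\,
\{(\nabla\log e)^2+2R^{(2)}\log e\},
\]
and on a flat world-sheet this is the term found in \cite{n}. For $g=\gamma$
we have $e=t$, and it equals $\beta\chi\log t$. This reproduces (\ref{asym})
with $c'=0$.

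Second, take the approximation of \cite{n}, in which the $N$ fields $\psi^r$
are free. On $\Sigma$ they have constant masses $m_r^2=\kappa_rt$. If all
$\kappa_r$ are positive, their determinants contribute
\begin{equation}
\frac{A}{8\pi}\sum_r\kappa_r\;t\log t-\frac{N\chi}{12}\log t
\label{free}
\end{equation}
to $\log Z$, besides linear, constant and decaying terms. At large $t$ this is
convex, as it must be, but only because of the first term. That term is a
running of the tension, which Weyl invariance forbids. Setting it to zero is
Natsuume's condition $\sum_rm_r^2=0$. Our argument is thus the exact form of
his sum rule.

The same formula shows that (ii) is needed. Add $M$ pairs of anticommuting
scalars to $f$, with masses $\tilde m_j^2=\tilde\kappa_jt$. Each pair counts
as $-2$ fields in (\ref{free}). We can then solve
$\sum_r\kappa_r=2\sum_j\tilde\kappa_j$ and $N-2M=26-D$ with all masses real.
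In this approximation (\ref{asym}) holds with $c'=0$ and there is no tachyon,
but the model is neither positive nor unitary.

The inequality (\ref{cs}) holds at finite $t$. It also survives the insertion
of any nonnegative functional of $\psi$, provided the same one is used in all
three integrals. So a lower vacuum, or a divergence from a remote region of the
target, does not change the conclusion, as long as such an insertion can
isolate the long string with small relative error between $t$ and $3t$.

Unitary theories need not have a positive Euclidean weight. An internal
antisymmetric tensor $B_{rs}$, for example, gives a phase. We now replace (ii)
by unitarity, in the limit of weak warping. Let the internal theory be any
unitary conformal field theory of central charge $26-D$, however strongly
coupled. Put $f=1+\epsilon{\cal O}$ with ${\cal O}$ hermitian, and let
$\epsilon\to0$ and $R\to\infty$ with $\epsilon R^2$ fixed. This is the limit
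in which the calculation of \cite{n} is done. The couplings of ${\cal O}$ to
the fluctuations of $X^\mu$ are at most of order $\epsilon R$ and disappear.
What remains is the internal theory perturbed by
\[
\int d^2\sigma\sqrt{g}\,J{\cal O},\qquad
J=\frac{\epsilon}{4\pi\ap}\,g^{ab}\nd_aX_{cl}\cdot\nd_bX_{cl}.
\]

We may treat $J(\sigma)>0$ as an external field. Property (i) says that, up to
the anomaly, the perturbed theory depends on $g$ and $J$ only through the
metric $Jg$. In that metric the coupling is constant. By (iii), the partition
function at long distances is then that of the infrared theory, times local
terms proportional to the area and the Euler number. Returning to a flat $g$
with (\ref{weyl}), once for central charge $26-D$ and once for $c'$, we obtain
\begin{equation}
-\log Z[J]={\rm const}+\int d^2\sigma\,
\Big\{\rho J+\frac{26-D-c'}{96\pi}(\nabla\log J)^2\Big\}+\cdots ,
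\label{w}
\end{equation}
where $\rho$ is a constant. The omitted terms are of higher order at small
momentum. This is the anomaly matching used in proofs of the $c$-theorem
\cite{cardy,k}.

Take a static source $J=J_0(1+\xi\cos p\sigma^1)$. The term $\rho J$ does not
feel the modulation. To second order in $\xi$, the ground state energy per
unit length therefore shifts by
\begin{equation}
\Delta{\cal E}=\xi^2\Big\{\frac{26-D-c'}{192\pi}\,p^2+o(p^2)\Big\}.
\label{de}
\end{equation}
On the other hand, the Hamiltonian is linear in $J$, because the action and
its counterterms are quadratic in $X^\mu$. Use the translation invariant
ground state at $\xi=0$ as a trial state. Its energy does not change with
$\xi$, so the variational principle gives $\Delta{\cal E}\leq0$. Comparing
with (\ref{de}) at small $p$, we recover (\ref{main}).

Both derivations are at the usual level of quantum field theory. The
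inequalities are exact, and the expansions they are compared with follow from
the assumed existence of the effective theory. We have not settled the case in
which the weight is complex and the curvature and the warping are both strong.
We can say only that such a model would have a severe sign problem. Let
$Z_+(t)$ be the integral (\ref{zdef}) with the absolute value of the weight,
and suppose that it is finite. If $D+c'<26$, the average phase $|Z|/Z_+$ must
fall exponentially with $t$. Otherwise the convex function $\log Z_++TAt$
would be $o(t)$ along a sequence, and hence nonincreasing. But it is bounded
below by $\log|Z|+TAt$, which grows by (\ref{asym}).

The known stable examples lie outside both arguments. In Ramond-Ramond
backgrounds the Green-Schwarz fermions couple directly to $\nd X^\mu$ and have
masses proportional to $\sqrt{J}$. They enter the mass sum rule with the
opposite sign \cite{aka}. The perturbed Liouville theory mentioned in
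\cite{ps} contains an irrelevant operator and is not of the form (\ref{act}).
A world-sheet description of the QCD flux tube in conformal gauge must likewise
give up either the quadratic dependence on $X^\mu$ or the positive weight.
Going to string scale curvature is not enough.

\end{document}
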